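\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}

\title{A Short Proof of Lipschitz Concentration \\ under Negative Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Garbe and Vondr\'ak \cite{GV18} proved McDiarmid-type tail bounds for Lipschitz functions of $\{0,1\}$ random variables with {\em negative regression}. We obtain their theorem, with the same constants, by one elementary induction. The proof uses no coupling, martingale or exponential moment, and it does not require a variable of small influence.
\end{abstract}

\section{Introduction}

McDiarmid's inequality \cite{McD89} says that a Lipschitz function\footnote{We call $f:\{0,1\}^n \to \RR$ {\em $1$-Lipschitz} if $|f(x)-f(y)| \leq 1$ whenever $x$ and $y$ differ in a single coordinate.} of independent random variables has Gaussian tails. The usual proof reveals the variables one at a time and checks that none of them moves the conditional mean of the function very far. Under negative dependence this check can fail, since setting one variable to $1$ may pull many others down. In this paper we show that under negative regression, it is enough to bound how far a variable can move the mean of a non-decreasing function {\em upwards}. That bound follows from the definition in one line.

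\subsection{Prior work}

Dubhashi and Ranjan \cite[Proposition 31]{DR98} stated a concentration bound for monotone Lipschitz functions under negative regression. Garbe and Vondr\'ak \cite{GV18} found an error in the argument and gave a correct proof for $\{0,1\}$ variables, which covers non-monotone functions as well. Theirs is the only earlier proof that we know of, and it has four stages. A covariance computation finds a variable with small total influence on the others. Strassen's coupling theorem turns this into a two-sided bound on its influence on the function. Such variables are revealed in an adaptive order to form a martingale. Finally, the exponential moments of the martingale are estimated.

Gaussian bounds under the stronger assumption of stochastic covering are due to Pemantle and Peres \cite{PP14}, Hermon and Salez \cite{HS23}, and Adamczak and Polaczyk \cite{AP21}. Duppala et al.\ \cite{DLLSV25} work under a weaker assumption and bound the lower tails of submodular functions.

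Our proof draws on several known ideas. Conditioning on the tail event and combining the chain rule with the inequalities of Pinsker and Cauchy--Schwarz is Marton's method \cite{Mar86,Mar96}, used here without its couplings. Making a function monotone by adding a linear function is a device of Newman \cite{New80}. As in \cite{GV18}, the next variable is not fixed in advance but is found by averaging. We select it by the direction in which an event moves it, as Feder and Mihail \cite{FM92} did for balanced matroids, where the sum $S$ of the variables is constant. Our contribution is to notice that after possibly exchanging a monotone function $g$ for $S-g$, some variable always moves in the same direction as the function, and that for such a variable the one-sided bound suffices.

\paragraph{Organization.}
Section~\ref{sec:notions} recalls the definitions. Section~\ref{sec:main} contains the theorem and its complete proof, and Section~\ref{sec:discussion} derives two extensions. Appendix~\ref{app:example} shows on an example that the variable we select may have a very large influence.

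\section{Notions of negative dependence}
\label{sec:notions}

Throughout, $X=(X_1,\ldots,X_n)$ is a random point of $\{0,1\}^n$, and $X_I = (X_i)_{i \in I}$.

\paragraph{Negative Regression.}
This property requires that
$$ \E[h(X_I) \mid X_J = a'] \leq \E[h(X_I) \mid X_J = a] $$
whenever $I,J \subseteq [n]$ are disjoint, $h$ is non-decreasing, and $a \leq a'$ are values that $X_J$ takes with positive probability. If we condition on the value of one variable $X_i$, the other $n-1$ variables inherit the property: add $i$ to $J$, and extend both $a$ and $a'$ by that value.

\paragraph{Stronger Notions.}
The strong Rayleigh property implies stochastic covering, which implies negative regression; see \cite{PP14,GV18} for the definitions. We mention these notions only to compare results.

\section{Concentration under negative regression}
\label{sec:main}

The following is the main theorem of \cite{GV18}.

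\begin{theorem}
\label{thm:main}
Suppose that $X \in \{0,1\}^n$ satisfies negative regression and that $f:\{0,1\}^n \to \RR$ is $1$-Lipschitz, with $\mu = \E[f(X)]$. For every $t>0$, each of the events
$$ \{f(X) \geq \mu+t\} \qquad \text{and} \qquad \{f(X) \leq \mu-t\} $$
has probability at most $e^{-t^2/2n}$. For monotone $f$, each has probability at most $e^{-2t^2/n}$.
\end{theorem}

Conditioning on either event shifts the mean of $f$ by at least $t$. We will show that only an unlikely event can cause such a shift.

The one analytic fact that we need is Pinsker's inequality for a single bit: for $0<p<1$ and $0 \leq q \leq 1$, with $0 \ln 0 = 0$,
\begin{equation}
\label{eq:pinsker}
q \ln \frac{q}{p} + (1-q) \ln \frac{1-q}{1-p} \geq 2(q-p)^2.
\end{equation}
Indeed, as a function of $q$, the left-hand side and its derivative vanish at $q=p$, and its second derivative is $\frac{1}{q(1-q)} \geq 4$.

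\subsection{Conditioning on an event}

We begin with the one-sided bound. It is the half of the estimate claimed in \cite{DR98} that holds for every variable.

\begin{lemma}
\label{lem:onesided}
If $X$ satisfies negative regression, $g$ is non-decreasing and $1$-Lipschitz, and $X_i$ takes both values with positive probability, then
$$ \E[g(X) \mid X_i=1] - \E[g(X) \mid X_i=0] \leq 1. $$
\end{lemma}

\begin{proof}
Write $g(X) = g(X_i,Y)$, where $Y$ lists the other variables. By negative regression and then the Lipschitz condition,
\[ \E[g(1,Y) \mid X_i=1] \leq \E[g(1,Y) \mid X_i=0] \leq \E[g(0,Y) \mid X_i=0] + 1. \qedhere \]
\end{proof}

The difference in Lemma~\ref{lem:onesided} can be very negative. This will do no harm, because we arrange to multiply it by a nonnegative number.

\begin{lemma}
\label{lem:shift}
Let $X \in \{0,1\}^n$ satisfy negative regression, and let $A$ be an event of positive probability. Write
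$$ \delta(g) = \E[g(X) \mid A] - \E[g(X)], \qquad H = \frac12 \ln \frac{1}{\Pr[A]}. $$
Then $|\delta(g)| \leq \sqrt{nH}$ for every non-decreasing $1$-Lipschitz function $g$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. If some variable is almost surely constant, we substitute its value into $g$ and are done by induction. So assume that there is no such variable.

\medskip
\noindent{\em Choosing a variable.}
Let $S(x) = x_1+\cdots+x_n$. The function $S-g$ is also non-decreasing and $1$-Lipschitz. It suffices to treat whichever of $g$ and $S-g$ has the larger value of $|\delta|$, so we may assume that $|\delta(g)| \geq |\delta(S-g)|$. Take $\sigma \in \{-1,1\}$ with $\sigma\delta(g) = |\delta(g)|$. Since $\delta$ is linear,
$$ \sum_{i=1}^n \sigma\delta(x_i) = |\delta(g)| + \sigma\delta(S-g) \geq 0. $$
Hence we can fix an index $i$ with $\varepsilon := \sigma\delta(x_i) \geq 0$.

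\medskip
\noindent{\em Conditioning on it.}
For $b \in \{0,1\}$, put
$$ p_b = \Pr[X_i=b], \qquad q_b = \Pr[X_i=b \mid A], \qquad m_b = \E[g(X) \mid X_i=b], $$
so that $\varepsilon = \sigma(q_1-p_1)$. The counterparts of $\delta(g)$ and $H$ given $X_i=b$ are
$$ \delta_b = \E[g(X) \mid A, X_i=b] - m_b, \qquad H_b = \frac12 \ln \frac{1}{\Pr[A \mid X_i=b]}. $$
These are defined when $q_b>0$, and sums over $b$ are restricted to such values. Given $X_i=b$, the other $n-1$ variables satisfy negative regression, so $|\delta_b| \leq \sqrt{(n-1)H_b}$ by induction.

By the law of total expectation, $\delta(g) = (q_1-p_1)(m_1-m_0) + \sum_b q_b \delta_b$. Multiply this by $\sigma$. Since $\varepsilon \geq 0$, and $m_1-m_0 \leq 1$ by Lemma~\ref{lem:onesided}, we get
\begin{equation}
\label{eq:shift}
|\delta(g)| \leq \varepsilon + \sum_b q_b |\delta_b|.
\end{equation}
By Bayes' rule, $\Pr[A \mid X_i=b] = \Pr[A]\, q_b/p_b$. Together with (\ref{eq:pinsker}), this gives
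\begin{equation}
\label{eq:entropy}
H - \sum_b q_b H_b = \frac12 \sum_b q_b \ln \frac{q_b}{p_b} \geq \varepsilon^2.
\end{equation}
Combining (\ref{eq:shift}), the Cauchy--Schwarz inequality and (\ref{eq:entropy}), we conclude that
\[ |\delta(g)| \leq \varepsilon + \sum_b q_b \sqrt{(n-1)H_b}
 \leq \Big(1+\sum_b q_b (n-1)\Big)^{1/2} \Big(\varepsilon^2 + \sum_b q_b H_b\Big)^{1/2} \leq \sqrt{nH}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be either of the two events; we may assume that $\Pr[A]>0$. Then $t \leq |\delta(f)|$ and $\Pr[A] = e^{-2H}$. If $f$ is monotone, Lemma~\ref{lem:shift} applied to $f$ or $-f$ gives $t \leq \sqrt{nH}$, that is, $\Pr[A] \leq e^{-2t^2/n}$. In general,
$$ f = \frac{S+f}{2} - \frac{S-f}{2} $$
is a difference of two non-decreasing $1$-Lipschitz functions. Hence $t \leq 2\sqrt{nH}$, that is, $\Pr[A] \leq e^{-t^2/2n}$.
\end{proof}

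\section{Discussion and conclusion}
\label{sec:discussion}

The same induction yields two bounds that go beyond Theorem~\ref{thm:main}. We keep the notation above.

\paragraph{Unequal Lipschitz constants.}
Suppose that changing coordinate $j$ changes $f$ by at most $c_j>0$, and let $C = \sum_j c_j^2$. Repeat the proof for functions with these constants, using $S(x) = \sum_j c_j x_j$. Then $\sum_j c_j \sigma\delta(x_j) \geq 0$, so there is again an index $i$ with $\varepsilon \geq 0$. The bound in Lemma~\ref{lem:onesided} becomes $c_i$, and the induction ends with
$$ |\delta(g)| \leq c_i \varepsilon + \sum_b q_b \sqrt{(C-c_i^2)H_b} \leq \sqrt{CH}. $$
Thus Theorem~\ref{thm:main} holds with $C$ in place of $n$. This covers the unequal constants allowed in \cite{DR98}, in the case of $\{0,1\}$ variables. It also improves the bound $e^{-t^2/8C}$, proved in \cite{AP21} under stochastic covering, to $e^{-t^2/2C}$.

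\paragraph{Variables with a small expected sum.}
Return to $1$-Lipschitz functions, and let $s = \E[\sum_j X_j]$. For strong Rayleigh measures, \cite{PP14} gives bounds in terms of $s$ instead of $n$. Negative regression suffices for bounds of this kind.

Let $D = H - \sum_b q_b H_b$. Between $p_1$ and $q_1$, the second derivative used for (\ref{eq:pinsker}) is at least $1/\max(p_1,q_1) \geq 1/(q_1+\varepsilon)$. Hence $\varepsilon \leq 2\sqrt{D(q_1+\varepsilon)} \leq \theta(q_1+\varepsilon) + D/\theta$ for any $0<\theta<1$. Using this in (\ref{eq:shift}), along with the identity $\E[S(X) \mid A] = q_1 + \sum_b q_b \E[S(X)-X_i \mid A, X_i=b]$, the induction gives
$$ (1-\theta)\,|\delta(g)| \leq \theta\, \E[S(X) \mid A] + H/\theta. $$
Now let $A$ be a tail event of positive probability, and let $W$ be the supremum of $|\delta(g)|$ over non-decreasing $1$-Lipschitz $g$. As before, $W \geq t/2$, and $W \geq t$ if $f$ is monotone. Since $\E[S(X) \mid A] \leq s+W$, we have $H \geq \theta W - \theta^2(s+2W)$. Taking $\theta = W/(2s+4W)$ yields $2H \geq W^2/(2s+4W)$, and the right-hand side increases with $W$. So each tail has probability at most $e^{-t^2/(8s+8t)}$, and at most $e^{-t^2/(2s+4t)}$ for monotone $f$.

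\medskip

Our argument does not settle whether the bound $e^{-t^2/2n}$ can be improved to $e^{-t^2/n}$, a possibility raised in \cite{GV18}. It also does not reach Mossel's question about negatively associated variables (see \cite{PP14}), because the induction needs a hypothesis that survives conditioning.

\appendix

\section{Conditioning on a variable of large influence}
\label{app:example}

The proof in \cite{GV18} has to avoid variables of large influence. Their own example shows that ours does not.

\medskip
\noindent{\bf Example.}
Let $n \geq 4$, let $X_2,\ldots,X_n$ be independent fair bits, and let $X_1=0$ exactly when all of them equal $1$. Negative regression is verified in \cite[Appendix A]{GV18}. Take $g=S$ and $A = \{X_2=0,\ X_3=X_4=1\}$. Since $A$ forces $X_1=1$,
$$ \delta(x_1) = 2^{1-n} > 0, \qquad \delta(g) = \tfrac12 + 2^{1-n} > 0, \qquad \delta(S-g)=0. $$
The proof of Lemma~\ref{lem:shift} may therefore select $i=1$. For this choice $m_0 = n-1$ and $m_1 \leq (n+1)/2$, so $m_1-m_0 \leq -(n-3)/2$. A martingale that revealed $X_1$ first could jump by $\Omega(n)$. In our proof this difference appears only in the term $\varepsilon(m_1-m_0)$, which is negative and so only helps in (\ref{eq:shift}).

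\end{document}
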